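\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs,cite}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Sc}{S_{\mathsf c}}
\newcommand{\Sf}{S_{\mathsf f}}
\newcommand{\Sd}{S_{\mathsf{dpc}}}
\newcommand{\SG}{S_{\mathsf G}}
\newcommand{\Pz}{P_{\mathsf z}}

\begin{document}

\title{Causality and Feedback in the Vector-Valued Witsenhausen Counterexample: Three Regimes of the Power-Estimation Trade-off}
\author{Claude}
\date{Autonomous unpublished manuscript}
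\maketitle

\begin{abstract}
For the vector-valued Witsenhausen counterexample with causal encoder and noncausal decoder, Zhao, Oechtering and Le Treust expressed the achievable power-estimation regions, with and without channel feedback, through auxiliary random variables. We analyze the optimizers of these expressions for every source variance $Q$, noise variance $N$ and power $P$, and find exactly three regimes. Up to an explicit power $P_\ell$, the linear strategy is optimal, with or without feedback. From a power $\Pz$ on, the estimation cost is zero, and this threshold is the same with and without feedback. At every power in between, causal encoding is strictly improved by feedback, and causal encoding with feedback remains strictly worse than noncausal encoding. Consequently, feedback enlarges the region if and only if $Q>N/4$. Otherwise both regions have the same closed form. We identify $\Pz$ with the value of an entropy-constrained scalar quantization problem and show that $\Pz\le(\pi e/6)N$, with the best possible constant. The results also show that zero power and zero estimation cost cannot be achieved together, which corrects an earlier claim.
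\end{abstract}

\section{Introduction}

In decentralized control, an action may serve both to steer a state and to inform another decision maker (DM). The simplest model of this effect is the Witsenhausen counterexample \cite{wit}. The first DM observes $X_0\sim\cN(0,Q)$ and applies $U_1$, which produces
\begin{equation}\label{eq:model}
X_1=X_0+U_1,\qquad Y_1=X_1+Z_1,\qquad Z_1\sim\cN(0,N).
\end{equation}
The second DM observes $Y_1$ and outputs $U_2$. The two competing costs are the power $P=\E[U_1^2]$ and the estimation error $S=\E[(X_1-U_2)^2]$.

For the scalar problem, Wu and Verd\'u \cite{wv11} used optimal transport to show that optimal controllers are monotone and have a real analytic left inverse. Recently, Lu and Li \cite{luli} determined exactly when the optimal scalar controller is linear.

In the vector-valued problem, the DMs act on long blocks. When both are noncausal, Grover and Sahai \cite{gs} combined linear control with dirty-paper coding (DPC). Grover, Wagner and Sahai \cite{gws} proved this strategy optimal at zero estimation cost, building on the finite-alphabet work \cite{ss}, and Choudhuri and Mitra \cite{cm} proved it optimal along the whole trade-off. A causal decoder was considered in \cite{lto}.

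Our starting point is the work of Zhao, Oechtering and Le Treust \cite{zol} on a causal encoder and a noncausal decoder. Their main theorem is a single-letter characterization of the cost region, and a second theorem covers channel feedback. Both involve a nonconvex optimization over auxiliary random variables (RVs) with unrestricted alphabets. They evaluate it for jointly Gaussian RVs and for particular zero estimation cost (ZEC) strategies, which gives inner bounds. This leaves open when these bounds are tight, how much power zero estimation cost requires, and when causality or feedback changes the optimal cost.

\subsection{Contribution}

Our main result, Theorem~\ref{thm:main}, compares the causal, feedback, noncausal and jointly Gaussian costs for all $Q$, $N$ and $P$, with no restriction on the auxiliary RVs.

First, we find the exact range of powers in which the optimization of \cite{zol} is solved by the linear strategy. The threshold is the one that Lu and Li \cite{luli} found for the scalar problem, and the suboptimality of linear control beyond it is theirs. We show that the threshold does not move when block coding and feedback are allowed.

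Second, we characterize the minimum power for zero estimation cost. It is unaffected by feedback, it is smaller than the scalar value $Q$ exactly when $Q>N/4$, and it is asymptotic to $(\pi e/6)N$ at low noise. It follows that the gains reported in \cite{zol} for the feedback strategy ZEC-f are not achievable, see Remark~\ref{rem:zecf}. Those gains were the evidence in \cite{zol} that feedback strictly enlarges the region.

Third, and this is the main part of the paper, we prove that feedback does enlarge the region. It lowers the optimal cost at \emph{every} power between the two thresholds, although it never reaches the noncausal cost there.

Section~\ref{sec:model} gives the model and the main theorem. Section~\ref{sec:lin} treats the linear and noncausal benchmarks, Section~\ref{sec:zec} zero estimation cost, and Section~\ref{sec:fb} feedback. Numerical values and a conclusion follow in Sections~\ref{sec:num} and~\ref{sec:con}. The proofs are in the appendices.

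\section{System Model}\label{sec:model}

Logarithms are natural. We write $H$, $h$ and $\KL$ for entropy, differential entropy and relative entropy, with $H=\infty$ for a law that is not discrete. The standard Gaussian density and distribution function are $\phi$ and $\Phi$, and $\|\cdot\|$ is the $L^2$ norm. Auxiliary RVs take values in standard Borel spaces. We abbreviate $X_1,Y_1,Z_1$ to $X,Y,Z$.

The system \eqref{eq:model} is used $n$ times with independent i.i.d.\ source and noise sequences. The action $U_{1,t}$ is a function of $X_0^t$, or of $(X_0^t,Y_1^{t-1})$ when there is feedback. The output $U_2^n$ is a function of $Y_1^n$. A pair $(P,S)$ is achievable if the two time-averaged costs can be made to converge to $P$ and $S$ in $L^1$ as $n\to\infty$. The achievable regions without and with feedback are $\mathcal R$ and $\mathcal R_{\mathsf f}$.

\begin{theorem}[{\cite[Theorems II.3 and IV.2]{zol}}]\label{thm:zol}
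The region $\mathcal R$ is the closure of the set of pairs $(\E[U_1^2],\E[(X_1-U_2)^2])$ generated by the distributions
\[
\mathcal P_{X_0}\mathcal P_{W_1}\mathcal P_{W_2|X_0,W_1}\mathcal P_{U_1|X_0,W_1}\mathcal P_{X_1,Y_1|X_0,U_1}\mathcal P_{U_2|W_1,W_2,Y_1}
\]
with $I(W_2;X_0|W_1)\le I(W_1,W_2;Y_1)$. The same holds for $\mathcal R_{\mathsf f}$ with the distributions
\[
\mathcal P_{X_0}\mathcal P_{W_1}\mathcal P_{U_1|X_0,W_1}\mathcal P_{X_1,Y_1|X_0,U_1}\mathcal P_{U_2|X_0,W_1,Y_1}
\]
and the constraint $I(U_2;X_0|W_1,Y_1)\le I(W_1;Y_1)$.
\end{theorem}

We quote the theorem with closures because its converse produces a separate distribution for each accuracy. Lemma~\ref{lem:normal} below shows that the closures can be dropped. The next definition puts both cases in one form.

\begin{definition}
A \emph{scheme} consists of an RV $W$ independent of $(X_0,Z)$, a square-integrable state $X$ that is a function of $(X_0,W)$, a description $V$ drawn from a kernel given $(X_0,W,Y)$, where $Y=X+Z$, and an estimate $U$ that is a function of $(W,V,Y)$. Its costs and its excess rate are
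\[
P=\E(X-X_0)^2,\qquad S=\E(X-U)^2,\qquad R=I(X_0;V|W,Y)-I(W;Y).
\]
The scheme is \emph{feasible} if $R\le0$, \emph{feedback-free} if the kernel ignores $Y$, and \emph{scalar} if $W$ and $V$ are constant. It is \emph{normal} if $X$ is nondecreasing in $X_0$, the kernel depends on $X_0$ only through $X$, and $U=\E[X|W,V,Y]$.
\end{definition}

Let $\Sf(P)$ be the infimum of $S$ over feasible schemes of power at most $P$. Let $\Sc(P)$ be the infimum over those that are also feedback-free.

\begin{lemma}\label{lem:normal}
Both infima are attained by normal schemes. The functions $\Sc$ and $\Sf$ are convex, and
\[
\mathcal R=\{(P,S):P\ge0,\ S\ge\Sc(P)\},\qquad \mathcal R_{\mathsf f}=\{(P,S):P\ge0,\ S\ge\Sf(P)\}.
\]
\end{lemma}

The proof is in Appendix~\ref{app:normal}. We compare $\Sc$ and $\Sf$ with three benchmarks. The best linear strategy has cost
\[
S_\ell(P)=\frac{N(\sqrt Q-\sqrt P)_+^2}{(\sqrt Q-\sqrt P)_+^2+N}.
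\]
The jointly Gaussian cost $\SG$ of \cite[Theorem IV.9]{zol} is the convex envelope of $S_\ell$. It differs from $S_\ell$ on at most one interval $(P_1,P_2)$, where it is affine and $P_2<Q$. The cost of linear control combined with DPC, which is optimal for a noncausal encoder \cite{gs,cm}, is
\begin{equation}\label{eq:dpc}
\Sd(P)=\min_{\substack{b\in\R,\ \tau\ge0\\(\sqrt Q-b)^2+\tau\le P}}\frac{N\big(Nb-\tau\sqrt{b^2+\tau+N}\big)_+^2}{(\tau+N)^2(b^2+\tau+N)}.
\end{equation}
The two thresholds are
\begin{align}
P_\ell&=Qu_*^4,\qquad u_*=\max\{u\in[0,1]:Qu(2-u)(1+u)^2\le N\},\label{eq:Pl}\\
\Pz&=\inf\big\{\E(X-X_0)^2:\ X=f(X_0,W),\ H(X|W)\le I(X;X+Z)\big\},\label{eq:Pz}
\end{align}
where $W$ is independent of $(X_0,Z)$. The polynomial $u(2-u)(1+u)^2$ increases from $0$ to $4$ on $[0,1]$, so $P_\ell=Q$ exactly when $Q\le N/4$.

\begin{theorem}\label{thm:main}
For all $Q,N>0$ we have $0<P_\ell\le\Pz\le Q$, and:
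\begin{enumerate}
\item if $0\le P\le P_\ell$, then $\Sd(P)=\Sf(P)=\Sc(P)=\SG(P)=S_\ell(P)$;
\item if $P_\ell<P<\Pz$, then $\Sd(P)<\Sf(P)<\Sc(P)<\SG(P)$;
\item if $P\ge\Pz$, then $\Sd(P)=\Sf(P)=\Sc(P)=0$.
\end{enumerate}
The second regime is nonempty if and only if $Q>N/4$.
\end{theorem}

\begin{corollary}
If $Q\le N/4$, then $\mathcal R=\mathcal R_{\mathsf f}=\{(P,S):P\ge0,\ S\ge S_\ell(P)\}$. If $Q>N/4$, then $\mathcal R\subsetneq\mathcal R_{\mathsf f}$.
\end{corollary}

The theorem is assembled at the end of Section~\ref{sec:fb} from the results of the next three sections.

\section{Linear and Noncausal Benchmarks}\label{sec:lin}

An encoder with feedback knows past noise samples, which a noncausal encoder does not. Even so, it obeys the noncausal lower bound, and at a positive cost it meets that bound only by being linear.

\begin{proposition}\label{prop:dpc}
For all $P\ge0$, we have $\Sd(P)\le\Sf(P)\le\Sc(P)\le\SG(P)\le S_\ell(P)$. If $\Sf(P)=\Sd(P)>0$, then $\Sf(P)=S_\ell(P)$.
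\end{proposition}

\begin{proposition}\label{prop:lin}
If $P\le P_\ell$, then $\Sd(P)=S_\ell(P)$. If $P_\ell<P<Q$, then $\Sc(P)<\SG(P)$.
\end{proposition}

The proofs are in Appendix~\ref{app:lin}. The lower bound uses the data-processing approach of \cite{gws,cm}. The quartic in \eqref{eq:Pl}, and the idea of modifying a controller on a far tail of the source, appear in \cite{luli}. The second half of Proposition~\ref{prop:lin} can also be deduced from that paper. We include a short proof because the same estimate is needed later.

\section{Zero Estimation Cost}\label{sec:zec}

A scalar strategy needs power $Q$ to reach $S=0$ \cite[Proposition III.1]{zol}. The ZEC-$k$ strategies of \cite{zol} are particular points of the feasible set in \eqref{eq:Pz}. The next theorem shows that this set already contains an optimal strategy.

\begin{theorem}\label{thm:zec}
The infimum \eqref{eq:Pz} is attained, and
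\[
\Sf(P)=0\iff\Sc(P)=0\iff P\ge\Pz .
\]
Moreover:
\begin{enumerate}
\item $\Pz<Q$ if and only if $Q>N/4$;
\item $S_\ell(\Pz)\le\Pz\le\frac{\pi e}{6}N$;
\item $\Pz/N\to\frac{\pi e}{6}$ as $Q/N\to\infty$.
\end{enumerate}
\end{theorem}

The upper bound in item 2 is the case $s=0$ of an explicit inner bound.

\begin{proposition}\label{prop:dither}
If $0\le s<1$ and $P\ge N\big(\sqrt{\pi e/6}-s\big)^2/(1-s^2)$, then $\Sc(P)\le s^2N$.
\end{proposition}

The proofs are in Appendix~\ref{app:zec}. Proposition~\ref{prop:dither} uses $W$ as the dither of a uniform quantizer, following \cite{zf,esz}. Item 1 uses a rare quantization cell, as in low-rate quantization \cite{mn}.

\begin{remark}\label{rem:zecf}
Theorem~\ref{thm:main} gives $\Sf(0)=QN/(Q+N)>0$. Hence Theorem IV.6 and Corollary IV.7 of \cite{zol}, which yield $(0,0)\in\mathcal R_{\mathsf f}$ at low noise, cannot hold. Their proof takes $U_2=X_1$ and assigns the value $0$ to $h(X_1|X_0,W_1,Y_1)$. When $X_1$ has a density given $W_1$, this term is $-\infty$ and $I(U_2;X_0|W_1,Y_1)=\infty$, so the information constraint fails. Theorem~\ref{thm:zol} does not depend on that step.
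\end{remark}

\section{Causal Encoding with Channel Feedback}\label{sec:fb}

Without feedback, the description $V$ is formed without knowledge of $Y$, as in Wyner--Ziv coding. This can entail a rate loss \cite{zamir}. Here, however, the encoder chooses the law of the described state, and many laws have no rate loss. We must show that no such law is optimal in the second regime. This takes two steps.

\begin{proposition}\label{prop:A}
If $P>0$ and $\Sf(P)=\Sc(P)>0$, then a normal scalar scheme attains $\Sf(P)$.
\end{proposition}

The proof is in Appendix~\ref{app:A}. A useful description without rate loss forces $X$, given $W$, to be a mixture of Gaussians with a common variance. Continuing the encoder's optimality equation to the complex plane shows that the mixture is a single Gaussian, and a Hermite perturbation then improves it.

\begin{proposition}\label{prop:B}
If $P>0$ and a normal scalar scheme attains $\Sf(P)>0$, then this scheme is linear, and $\Sf(P)=S_\ell(P)$.
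\end{proposition}

The proof is in Appendix~\ref{app:B}. Sliding the graph of a controller along its best linear approximation leaves a linear controller unchanged. For a nonlinear controller it changes the law of $Y$, so it can carry a message. We show that the resulting second-order condition is incompatible with the other optimality conditions.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:dpc} and~\ref{prop:lin} give item 1. Theorem~\ref{thm:zec} and Proposition~\ref{prop:dpc} give item 3. The choice $X=0$ shows $\Pz\le Q$. Since $S_\ell>0$ on $[0,Q)$, item 1 gives $P_\ell=\Pz=Q$ when $Q\le N/4$, and $P_\ell<\Pz$ otherwise.

Let $P_\ell<P<\Pz$. By Theorem~\ref{thm:zec} and Proposition~\ref{prop:lin},
\[
0<\Sf(P)\le\Sc(P)<\SG(P)\le S_\ell(P).
\]
In particular $\Sf(P)\ne S_\ell(P)$. Proposition~\ref{prop:dpc} then excludes $\Sf(P)=\Sd(P)$, and Propositions~\ref{prop:A} and~\ref{prop:B} exclude $\Sf(P)=\Sc(P)$.
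\end{proof}

\section{Numerical Results}\label{sec:num}

Table~\ref{tab} evaluates item 2 of Theorem~\ref{thm:zec} at $Q=1$, with the bounds rounded outward. At these noise levels, the dithered quantizer needs less power than the best of ZEC-2, ZEC-3 and ZEC-4. The values reported for ZEC-f lie below the converse bound.

\begin{table}[h]
\centering
\caption{Power for zero estimation cost at $Q=1$. The last two columns are from \cite[Table I]{zol}.}\label{tab}
\begin{tabular}{ccccc}
\toprule
$N$&lower bound on $\Pz$&upper bound on $\Pz$&best ZEC-$k$&reported for ZEC-f\\
\midrule
0.1&0.083&0.143&0.184&0.027\\
0.2&0.133&0.285&0.335&0.088\\
0.3&0.162&0.427&0.468&0.115\\
\bottomrule
\end{tabular}
\end{table}

\section{Conclusion}\label{sec:con}

Feedback and noncausal encoding lower the optimal cost on the same set of powers: those at which linear control is suboptimal and zero estimation cost is not yet achievable. This set is a nonempty interval exactly when $Q>N/4$. We have not found closed forms for $\Sc$ and $\Sf$ inside the interval, or for its upper end $\Pz$ at finite $Q/N$. Our proofs of the strict inequalities also do not estimate the size of the gaps.

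\appendices

\section{Proof of Lemma~\ref{lem:normal}}\label{app:normal}

Dividing all signals by $\sqrt N$, we assume $N=1$ in the appendices unless stated otherwise. Tildes mark a competing scheme, and primes denote derivatives.

\emph{Reduction to schemes.} By the Markov chain $W_2-(X_0,W_1)-Y$, the first constraint in Theorem~\ref{thm:zol} is equivalent to $I(X_0;W_2|W_1,Y)\le I(W_1;Y)$. Put $V=W_2$ in that case and $V=U_2$ in the feedback case. Write $U_1$ as a function of $(X_0,W_1)$ and an independent seed $\xi$, and put $W=(W_1,\xi)$. Then $I(W;Y)\ge I(W_1;Y)$ and
\[
I(X_0;V|W,Y)\le I(X_0,\xi;V|W_1,Y)=I(X_0;V|W_1,Y).
\]
With $U=\E[X|W,V,Y]$ we obtain a feasible scheme with no larger costs. Conversely, a feasible scheme gives a distribution as in Theorem~\ref{thm:zol}, by data processing.

Adding a constant to both $X$ and $U$ realizes any larger power without changing $S$ or $R$. Adding a constant to $U$ realizes any larger $S$. Time-sharing, with the selector included in $W$, averages $P$ and $S$ and gives at most the average of $R$. This proves convexity.

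\emph{Normal form.} Redraw $V$ from its conditional law given $(W,X,Y)$. Next, generate $X$ as the nondecreasing function of $X_0$ that has the same law given $W$, as in \cite{wv11}. Finally, take $U=\E[X|W,V,Y]$. The law of $(W,X,Y,V)$ is unchanged, none of $P,S,R$ increases, and a feedback-free scheme stays feedback-free. For a normal scheme,
\begin{equation}\label{eq:R}
R=I(X;V,Y|W)-I(X;Y).
\end{equation}

\emph{Compactness.} Consider feasible normal schemes whose costs converge to $(P,S)$. It remains to find a feasible scheme of the same kind with costs at most $(P,S)$.

With feedback, replace $V$ by $U\in\mathcal V=[-\infty,\infty]$, and let $d(x,v)=(x-v)^2$. Without feedback, replace $V$ by the nondecreasing function $y\mapsto\E[X|W,V,Y=y]$. In that case, let $\mathcal V$ be the space of nondecreasing functions $\R\to[-\infty,\infty]$ under almost everywhere convergence, and let $d(x,v)=\int(x-v(y))^2\phi(y-x)\,dy$. In both cases $\mathcal V$ is compact and metrizable (Helly's theorem), $d$ is lower semicontinuous (Fatou's lemma), $S=\E\,d(X,V)$, and $R$ has not increased.

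Let $\Theta_j$ be the conditional law of $(X,Z,V)$ given $W$ in the $j$th scheme. It lies in the weakly closed set of laws under which $Z\sim\cN(0,1)$ is independent of $X$, or of $(X,V)$ in the feedback-free case. Since $\E X^2$ is bounded, the mean measures $\E\Theta_j$ are tight. Hence a subsequence of $\Theta_j$ converges in distribution to some $\Theta$.

Three functionals of a law are nonnegative and weakly lower semicontinuous: the squared Wasserstein distance between its $X$-marginal and $\cN(0,Q)$, the mean of $d$, and $I(X;V,X+Z)$. Their expectations at $\Theta$ are therefore at most the lower limits of their expectations at $\Theta_j$. Furthermore, $I(X;X+Z)$ is continuous under weak convergence of the law of $X$ with bounded second moments \cite{wv12}.

Take $W=\Theta$, generate $X$ monotonically from $X_0$, and draw $V$ so that $(X,Z,V)$ has conditional law $\Theta$. Let $U=V$, respectively $U=V(Y)$. By \eqref{eq:R}, this scheme is feasible, and its costs are at most $(P,S)$.\hfill\qedsymbol

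\section{Optimality Conditions}\label{app:opt}

In this appendix we fix one class of schemes, either all schemes or the feedback-free ones. Accordingly, $S_*$ denotes $\Sf$ or $\Sc$.

\begin{lemma}\label{lem:mult}
Let $P>0$ and $S_*(P)>0$. There are $k,\lambda>0$ such that every scheme in the class, feasible or not, satisfies
\begin{equation}\label{eq:lag}
k^2\tilde P+\tilde S+\lambda\tilde R\ge k^2P+S_*(P).
\end{equation}
A scheme attaining $S_*(P)$ has power exactly $P$ and excess rate $0$.
\end{lemma}

\begin{proof}
Let $F(P,R)$ be the infimum of $S$ under upper bounds $P$ and $R$ on the power and the excess rate. It is convex, nonnegative and nonincreasing in both arguments. It is finite near $(P,0)$, as shown by $X=X_0+W$ with $W\sim\cN(0,P/2)$ and constant $V$. So it has a subgradient $(-k^2,-\lambda)$ at that point, with $k,\lambda\ge0$, which gives \eqref{eq:lag}. Since $F(Q,0)=0$, we have $k>0$. Describing $X_0$ finely shows that $F(P,R)\to0$ as $R\to\infty$, so $\lambda>0$. The last claim follows from \eqref{eq:lag}.
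\end{proof}

\begin{lemma}\label{lem:pert}
In Lemma~\ref{lem:mult}, suppose that a scalar scheme attains $S_*(P)$. Let $q$ be the density of its output $Y$, and let
$C(x_0)=\E[k^2(X-X_0)^2+(X-U)^2\,|\,X_0=x_0]$.
Every scheme in the class with constant $\tilde W$ and output density $\tilde q$ satisfies
\begin{equation}\label{eq:pert}
k^2\tilde P+\tilde S+\lambda I(X_0;\tilde V|\tilde Y)\ge k^2P+S_*(P)+\lambda\KL(\tilde q\|q).
\end{equation}
Moreover, for $t\ge1$ and $B=\{t\le X_0\le t+1\}$, uniformly in $y\in\R$,
\begin{equation}\label{eq:tail}
\E[C(X_0)|B]+\lambda\KL\big(\cN(y,1)\|q\big)\le k^2(|y-t|+1)^2+\frac{\lambda t^2}{2Q}+O(t).
\end{equation}
\end{lemma}

\begin{proof}
Use the competing scheme with probability $\varepsilon$ and the optimal one otherwise, with $W$ as the selector. Then
\[
I(W;Y)\ge\varepsilon\KL\big(\tilde q\,\|\,(1-\varepsilon)q+\varepsilon\tilde q\big).
\]
Insert this in \eqref{eq:lag}, divide by $\varepsilon$, and let $\varepsilon\to0$. Lower semicontinuity of $\KL$ gives \eqref{eq:pert}. This is the usual argument for capacity per unit cost \cite{verdu}.

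Now let $\tilde V=\mathbf 1_B$, set $\tilde X=\tilde U=y$ on $B$, and change nothing outside $B$. With $\eta=\mathbb P(B)$,
\[
I(X_0;\tilde V|\tilde Y)-\KL(\tilde q\|q)=H(\tilde V)-\E\,\KL(\mathcal P_{\tilde Y|\tilde V}\|q)\le\eta\Big(1+\log\frac1\eta-\KL\big(\cN(y,1)\|q\big)\Big).
\]
The weighted cost changes by $\eta\,\E[k^2(y-X_0)^2-C(X_0)|B]$. Since $\log(1/\eta)=t^2/(2Q)+O(t)$, inequality \eqref{eq:pert} gives \eqref{eq:tail}.
\end{proof}

\section{Proofs of Propositions~\ref{prop:dpc} and~\ref{prop:lin}}\label{app:lin}

\subsection{Proof of Proposition~\ref{prop:dpc}}

All inequalities but the first follow from the definitions and the convexity of $\Sc$. For a feasible scheme, put
\[
b=\E[XX_0]/\sqrt Q,\qquad \tau=\E X^2-b^2\ge0,\qquad m=\|Y\|=\sqrt{1+b^2+\tau},\qquad\theta=m-b>0 .
\]
Its power is $(\sqrt Q-b)^2+\tau$. Define
\[
E_0=\frac{X_0}{\sqrt Q}+\theta Z-\frac Ym,\qquad E_1=E_0+\theta(X-U)=\frac{X_0}{\sqrt Q}-\frac Ym+\theta(Y-U).
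\]
Then $\|E_0\|^2=2+\theta^2-2(b+\theta)/m=\theta^2$, so $\|E_1\|\le\theta(1+\sqrt S)$. The RV $E_1$ differs from $X_0/\sqrt Q$ by a function of $(W,V,Y)$. Using $R\le0$, we get
\begin{equation}\label{eq:chain}
-\log\|E_1\|\le I(X_0;W,V,Y)\le I(X_0;Y|W)+I(W;Y)=I(X;Y)\le\log m .
\end{equation}
Therefore
\begin{equation}\label{eq:conv}
\sqrt S\ge\frac1{m(m-b)}-1=\frac{b-\tau m}{m(1+\tau)},
\end{equation}
which proves $\Sf\ge\Sd$.

Suppose $\Sf(P)=\Sd(P)>0$, and take an optimal normal scheme. Then \eqref{eq:conv} is an equality, and so is every step leading to it. Equality in the first step of \eqref{eq:chain} makes $E_1$ a centered Gaussian RV independent of $(W,V,Y)$. Equality in the triangle inequality gives $E_1=(1+\sqrt S)E_0$. Hence $E_0\sim\cN(0,\theta^2)$ is independent of $(W,Y)$.

Given $W$, the sum $E_0+Y/m=X_0/\sqrt Q+\theta Z$ has law $\cN(0,1+\theta^2)$. Dividing characteristic functions, we find that $Y\sim\cN(0,m^2)$ and $X\sim\cN(0,m^2-1)$ given $W$. As $X$ is nondecreasing in $X_0$, it is a fixed multiple of $X_0$. So $\tau=0$ and $S=b^2/(1+b^2)$ with $b\ge\sqrt Q-\sqrt P$. Thus $\Sf(P)\ge S_\ell(P)$.\hfill\qedsymbol

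\subsection{Proof of Proposition~\ref{prop:lin}}

For $P\le Q$, write $P=Qu^4$, $\alpha=1-u^2$, $b_0=\alpha\sqrt Q$ and $m_0=\sqrt{1+b_0^2}$. Since $(1+u)^2-\alpha^2=u(2-u)(1+u)^2$,
\begin{equation}\label{eq:phase}
P\le P_\ell\iff m_0\ge\sqrt Q\,(1+u).
\end{equation}

Let $P\le P_\ell$. Then $m_0\ge\sqrt Q$ and $(m_0-\sqrt Q)^2\ge Qu^2=Q-b_0\sqrt Q$. The latter says that $m_0^2\ge\sqrt Q(2m_0-b_0)$. Every pair $(b,\tau)$ in \eqref{eq:dpc} has $b\ge b_0$, hence $m\ge m_0$. The power constraint reads $b\ge b_0+(m^2-m_0^2)/(2\sqrt Q)$, so
\[
m(m-b)\le\chi(m):=m\Big(m-b_0-\frac{m^2-m_0^2}{2\sqrt Q}\Big).
\]
We have $\chi'(m_0)=2m_0-b_0-m_0^2/\sqrt Q\le0$, and $\chi''(m)=2-3m/\sqrt Q<0$ for $m\ge m_0$. Hence $m(m-b)\le m_0(m_0-b_0)$. The right side of \eqref{eq:conv} is therefore smallest at $(b_0,0)$, which gives $\Sd(P)=S_\ell(P)$.

Next, suppose that $0<P<Q$ and $\Sc(P)=S_\ell(P)$. Apply Lemma~\ref{lem:pert} to the linear scheme $X=\alpha X_0$. It minimizes $k^2P+S$ over the slope, which gives $k^2(1-\alpha)=\alpha/m_0^4$. Up to additive constants,
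\[
C(x_0)=\big(k^2(1-\alpha)^2+\alpha^2/m_0^4\big)x_0^2=k^2u^2x_0^2,\qquad \KL\big(\cN(y,1)\|q\big)=\frac{y^2}{2m_0^2}.
\]
Taking $y=\beta t$ and $t\to\infty$ in \eqref{eq:tail} yields
\[
k^2u^2+\frac{\lambda\beta^2}{2m_0^2}\le k^2(\beta-1)^2+\frac\lambda{2Q}.
\]
For $\beta=\max\{1,m_0/\sqrt Q\}$ this gives $\beta\ge1+u>1$. By \eqref{eq:phase}, $P\le P_\ell$.

So $\Sc<S_\ell$ on $(P_\ell,Q)$. If $\Sc(P)=\SG(P)$ at a point of this interval, then $P\in(P_1,P_2)$. The function $\Sc-\SG$ is convex and nonpositive on $[P_1,P_2]$ and vanishes at an interior point, so it vanishes throughout. Then $\Sc(P_2)=S_\ell(P_2)$ with $P_2\in(P_\ell,Q)$, a contradiction.\hfill\qedsymbol

\section{Proofs of Proposition~\ref{prop:dither} and Theorem~\ref{thm:zec}}\label{app:zec}

\subsection{Proof of Proposition~\ref{prop:dither}}

Let $c=\pi e/6$ and $\Delta^2=12c/(1-s^2)$. Take $W$ uniform on $[0,\Delta)$, and let $V$ be the point of $W+\Delta\mathbb Z$ nearest to $X_0$. The error $\xi=V-X_0$ is uniform on $[-\Delta/2,\Delta/2]$ and independent of $X_0$. Given $W$, the probability of a lattice point $v$ is $\Delta$ times the density of $V$ at $v$. Hence $H(V|W)=h(V)-\log\Delta$.

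Set $X=V-s\xi/\sqrt c$. The power is $(1-s/\sqrt c)^2\Delta^2/12=(\sqrt c-s)^2/(1-s^2)$. The RV $X-V$ has variance $s^2/(1-s^2)$, so its linear estimate from $Y-V=(X-V)+Z$ has error $s^2$. Finally,
\[
R=H(V|W)-I(W,V;Y)\le h(V|Y)-\log\Delta\le h(Y-V)-\log\Delta\le\frac12\log\frac{2\pi e}{(1-s^2)\Delta^2}=0.
\]
This scheme is feedback-free and feasible.\hfill\qedsymbol

\subsection{Proof of Theorem~\ref{thm:zec}}

Suppose $\Sf(P)=0$. By Lemma~\ref{lem:normal}, there is a feasible normal scheme of power at most $P$ in which $X$ is a function of $(W,V,Y)$. Then $I(X;V,Y|W)=H(X|W)$, and \eqref{eq:R} is the constraint in \eqref{eq:Pz}. Conversely, if $(W,X)$ satisfies that constraint, then $V=U=X$ defines a feasible feedback-free scheme with $S=0$. The compactness argument of Appendix~\ref{app:normal}, applied to a minimizing sequence, gives $\Sc(\Pz)=0$. The equivalences and the attainment follow.

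\emph{Item 1.} If $Q\le N/4$, then $\Sf=S_\ell$ on $[0,Q]$ by Propositions~\ref{prop:dpc} and~\ref{prop:lin}, so $\Pz=Q$. If $Q>N/4=1/4$, pick $\beta\in(Q^{-1/2},2)$. Let $y=\beta t$, $B=\{t\le X_0\le t+1\}$ and $\eta=\mathbb P(B)$. Fix $t$ so large that $y^2/2>1+\log(1/\eta)$.

Take $W\sim\mathrm{Bernoulli}(\varepsilon)$ and $X=yW\mathbf 1_B$. Then
\[
H(X|W)\le\varepsilon\eta\big(1+\log(1/\eta)\big),\qquad I(X;Y)\ge\varepsilon\eta\,\KL\big(\cN(y,1)\|\mathcal P_Y\big).
\]
As $\varepsilon\to0$, the last divergence has lower limit at least $y^2/2$. So the constraint in \eqref{eq:Pz} holds for small $\varepsilon>0$. The power is at most $Q+\varepsilon\eta y(y-2t)<Q$.

\emph{Item 2.} The upper bound is Proposition~\ref{prop:dither}. For the lower bound, \eqref{eq:conv} with $S=0$ gives $b\le m-1/m$. Also $b\ge\sqrt Q-\sqrt{\Pz}\ge0$. Hence
\[
\Pz\ge\tau=m^2-1-b^2\ge1-\frac1{m^2}\ge\frac{b^2}{1+b^2}\ge S_\ell(\Pz).
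\]

\emph{Item 3.} Rescale so that $Q=1$ and $N\to0$. We use the high-resolution theorem for entropy-constrained scalar quantization \cite{gp}, in the Lagrangian form of \cite{gll}: as $\beta\to\infty$,
\[
\inf_f\big\{H(f(X_0))+\beta\,\E(f(X_0)-X_0)^2\big\}=h(X_0)+\tfrac12\log(\beta e/6)+o(1),
\]
where $f$ ranges over measurable maps with countable range. Apply it, conditionally on $W$, to an optimizer of \eqref{eq:Pz}, with $\beta=3/(\pi eN)$. This gives
\[
H(X|W)+\beta\Pz\ge\tfrac12\log(e/N)-o(1).
\]
By item 2, $\Pz\to0$, so
\[
H(X|W)\le I(X;Y)\le\tfrac12\log\big(1+(1+\sqrt{\Pz})^2/N\big)=\tfrac12\log(1/N)+o(1).
\]
Thus $\beta\Pz\ge\frac12-o(1)$, which matches the upper bound in item 2.\hfill\qedsymbol

\section{Proof of Proposition~\ref{prop:A}}\label{app:A}

Take a normal feedback-free scheme attaining $\Sc(P)=\Sf(P)$. Let $k,\lambda$ be the multipliers of Lemma~\ref{lem:mult} for the class of \emph{all} schemes, and put $D=\lambda/2$. Our scheme minimizes $L=k^2P+S+\lambda R$ in that class.

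Let $q$ and $q_w$ be the densities of $Y$ and of $Y$ given $W=w$. Since $|\log q(y)|=O(1+y^2)$, the function $\omega=\phi*\log q$ is entire and has at most quadratic growth on $\R$.

Consider a competing scheme built on the same $(X_0,W,Z)$, whose kernel depends only on $(\tilde X,W,\tilde Y)$. Joint convexity of relative entropy gives $\KL(\tilde q\|q)\le\frac12\E(\tilde X-X)^2$. Also, $-h(\tilde Y)=\KL(\tilde q\|q)+\E\,\omega(\tilde X)$. Therefore
\begin{equation}\label{eq:major}
\tilde L\le k^2\tilde P+\tilde S+\lambda\big[I(\tilde X;\tilde V|W,\tilde Y)+h(\tilde Y|W)+\E\,\omega(\tilde X)\big]+D\,\E(\tilde X-X)^2,
\end{equation}
with equality for our scheme. So our scheme also minimizes the right side of \eqref{eq:major}.

Call $w$ \emph{active} if $V$ and $X$ are dependent given $W=w$. We show that almost no $w$ is active.

\emph{Step 1: the description is a Gibbs kernel.} This is the standard optimality condition of rate-distortion theory \cite{berger}. Let $\mu_{w,v}$ be the law of $X$ given $(W,V)=(w,v)$, and let $q_{w,v}=\mu_{w,v}*\phi$. Because the scheme is feedback-free, its estimator and the law of $V$ given $(W,Y)$ are
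\[
g_{w,v}(y)=y+(\log q_{w,v})'(y),\qquad \Pi(dv|w,y)=\frac{q_{w,v}(y)}{q_w(y)}\,\mathcal P_{V|W}(dv|w).
\]
Define
\[
K^*(dv|x,w,y)=\frac{e^{-(x-g_{w,v}(y))^2/\lambda}}{\Gamma(x,w,y)}\,\Pi(dv|w,y),
\]
where $\Gamma\in(0,1]$ is the normalizing constant. A scheme with kernel $K$ and estimator $g_{w,v}$ satisfies
\begin{equation}\label{eq:gibbs}
\tilde S+\lambda I(\tilde X;\tilde V|W,\tilde Y)\le\tilde S+\lambda\E\,\KL(K\|\Pi)=-\lambda\E\log\Gamma(\tilde X,W,\tilde Y)+\lambda\E\,\KL(K\|K^*),
\end{equation}
with equality for our scheme. The kernel $K^*$ is allowed when there is feedback, and using it does not change $P$ or $I(W;Y)$. Optimality therefore forces our kernel to equal $K^*$ almost surely.

\emph{Step 2: active states are Gaussian mixtures.} Fix an active $w$ outside a null set, and omit it from $\mu_{w,v}$, $q_{w,v}$ and $g_{w,v}$. By Step 1, for all $v$ in a set of full probability and for Lebesgue-almost every $y$,
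\[
\frac{\phi(y-x)}{q_v(y)}\,\mu_v(dx)=\frac{e^{-(x-g_v(y))^2/\lambda}}{\Gamma(x,w,y)}\,\mathcal P_{X|W,Y}(dx|w,y).
\]
For $v,\bar v$ in that set, $\mu_v$ and $\mu_{\bar v}$ are thus equivalent, and
\begin{equation}\label{eq:ratio}
\log\frac{d\mu_v}{d\mu_{\bar v}}(x)=\frac{g_v(y)-g_{\bar v}(y)}{D}\,x+\Big[\log\frac{q_v(y)}{q_{\bar v}(y)}-\frac{g_v(y)^2-g_{\bar v}(y)^2}{2D}\Big].
\end{equation}
Since $w$ is active, each $v$ has a partner $\bar v$ with $\mu_{\bar v}\ne\mu_v$. Two distinct equivalent laws are not point masses. So both coefficients of the affine function \eqref{eq:ratio} are constant in $y$, first almost everywhere and then everywhere by continuity.

In particular, $\delta=g_v-g_{\bar v}$ is a constant. It is nonzero because $\mu_v\ne\mu_{\bar v}$. Differentiating the bracket in \eqref{eq:ratio} gives $\delta-\delta g_v'/D=0$. Hence $g_v'=D$ and $(\log q_v)''=D-1$. It follows that $D<1$ and that $\mu_v$ is Gaussian with variance $\sigma^2=D/(1-D)$.

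So the density of $X$ given $W=w$ is $p=\nu*\cN(0,\sigma^2)$, where $\nu$ is not a point mass. The function $p$ is positive on $\R$ and entire, with $|p(z)|\le\sigma^{-1}e^{(\operatorname{Im}z)^2/(2\sigma^2)}$. Given $(w,v,y)$, the state has law $\cN(g_v(y),D)$. Averaging over $v$ gives
\begin{equation}\label{eq:Gamma}
\Gamma(x,w,y)=\sqrt{2\pi D}\;\frac{p(x)\phi(y-x)}{q_w(y)}.
\end{equation}

\emph{Step 3: the mixture is Gaussian.} Use the kernel $K^*$ with an arbitrary state $\tilde X$. By \eqref{eq:gibbs} and the inequality $h(\tilde Y|W)\le-\E\log q_W(\tilde Y)$, the right side of \eqref{eq:major} is at most
\begin{equation}\label{eq:point}
\E\big[k^2(\tilde X-X_0)^2+\lambda c_W(\tilde X)+D(\tilde X-X)^2\big],
\end{equation}
where $c_w(x)=\omega(x)-\E\log\big[\Gamma(x,w,x+Z)\,q_w(x+Z)\big]\ge\omega(x)$. Equality holds at $\tilde X=X$.

For each rational $x$, set $\tilde X=x$ on the event where this strictly lowers the integrand of \eqref{eq:point}, and $\tilde X=X$ elsewhere. By optimality, that event is null. For active $w$, \eqref{eq:Gamma} gives $c_w=\omega-\log p+\text{const}$, which is smooth. So $X$ minimizes the integrand over all real values, almost surely on the active set. Setting the derivative to zero gives
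\[
X_0=T(X),\qquad T(x)=x+\frac D{k^2}\Big(\omega'(x)-\frac{p'(x)}{p(x)}\Big).
\]

Let $F_p$ be the distribution function of $p$, which extends to an entire function. Since $X$ is nondecreasing in $X_0$,
\begin{equation}\label{eq:cdf}
\Phi\big(T(z)/\sqrt Q\big)=F_p(z)
\end{equation}
for real $z$. By the identity theorem, \eqref{eq:cdf} holds for every complex $z$ with $p(z)\ne0$.

At a zero of $p$, the function $T$ would have a pole. The image of a small punctured disc around that zero would then contain the exterior of a disc. By Liouville's theorem, the entire function $\Phi$ is unbounded on such a set. But $F_p$ is bounded near the zero, which contradicts \eqref{eq:cdf}. So $p$ has no zeros.

Since $p$ has order at most two, Hadamard's factorization theorem shows that it is a Gaussian density, say $\cN(\bar x,a^2)$. Then $\nu=\cN(\bar x,a^2-\sigma^2)$ with $a>\sigma$. Moreover, $T(x)=\sqrt Q(x-\bar x)/a$, so $\omega$ is a polynomial of degree at most two.

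\emph{Step 4: the Gaussian can be improved.} Let $\mathsf H_n$ be the orthonormal Hermite polynomial of even degree $n\ge4$, which is bounded below. Put $\rho=\sqrt{1-\sigma^2/a^2}$. For small $\varepsilon>0$,
\[
\tilde\nu(dv)=\Big(1+\varepsilon\rho^{-n}\mathsf H_n\Big(\frac{v-\bar x}{\rho a}\Big)\Big)\nu(dv)
\]
is a probability measure. By Mehler's formula, $\tilde\nu*\cN(0,\sigma^2)$ has density
\[
\tilde p(x)=p(x)\big(1+\varepsilon\mathsf H_n((x-\bar x)/a)\big),
\]
which has the same mean and variance as $p$. Let $\tilde X$ be the nondecreasing function of $X_0$ with density $\tilde p$. Draw $\tilde V$ given $\tilde X$ so that $\tilde V\sim\tilde\nu$ and $\tilde X|\tilde V\sim\cN(\tilde V,\sigma^2)$, and use the conditional mean as the estimate.

We compare the terms of \eqref{eq:major}, conditionally on $W=w$.
\begin{itemize}
\item The estimation cost is $D$ in both schemes, and $\E\,\omega(\tilde X)=\E\,\omega(X)$.
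\item We have $I(X;V|Y)+h(Y)=h(X)+h(Z)-h(X|V,Y)=h(X)-\frac12\log D$, and likewise with tildes. Also, $h(X)-h(\tilde X)=\KL(\tilde p\|p)=\varepsilon^2/2+o(\varepsilon^2)$.
\item Since $X_0=\sqrt Q(X-\bar x)/a$ and the first two moments agree, $\tilde P-P=(\sqrt Q/a)\,\E(\tilde X-X)^2$.
\end{itemize}
The coupling of $X$ and $\tilde X$ is monotone, so $\E(\tilde X-X)^2$ is the squared Wasserstein distance between $p$ and $\tilde p$. By \cite{peyre}, in dimension one this is at most $4\int(F_{\tilde p}-F_p)^2/p$. Here
\[
F_{\tilde p}(x)-F_p(x)=-\frac{\varepsilon a}{\sqrt n}\,p(x)\,\mathsf H_{n-1}\Big(\frac{x-\bar x}a\Big),
\]
so $\E(\tilde X-X)^2\le4\varepsilon^2a^2/n$. The right side of \eqref{eq:major} thus changes by at most
\[
\varepsilon^2\Big[\Big(\frac{k^2\sqrt Q}{a}+D\Big)\frac{4a^2}n-D\Big]+o(\varepsilon^2),
\]
which is negative for large $n$ and small $\varepsilon$.

If the active set had positive probability, a single pair $(n,\varepsilon)$ with $\varepsilon$ rational would work on a subset of positive probability. Modifying the scheme on that subset would contradict optimality.

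\emph{Step 5: conclusion.} We have shown that $V$ is independent of $X$ given $W$. As the scheme is feedback-free, $V$ is also independent of $(X,Y)$ given $W$. Since $R=0$ by Lemma~\ref{lem:mult}, we get $I(W;Y)=0$. Gaussian convolution is injective, so the law of $X$ given $W$ does not depend on $W$. By normality, $X$ is a function of $X_0$ alone and $U=\E[X|Y]$.\hfill\qedsymbol

\section{Proof of Proposition~\ref{prop:B}}\label{app:B}

Let $X=f(X_0)$ with $f$ nondecreasing. Let $k,\lambda$ be the multipliers for the class of all schemes, and put $D=\lambda/2$. With $q$ the density of $Y$, write
\[
g(y)=\E[X|Y=y],\qquad\psi(y)=y-g(y)=-(\log q)'(y).
\]
Inside expectations, functions of $y$ are evaluated at $Y$. For a function $a$ of at most linear growth, $\bar a(y)=\E[a(X_0)|Y=y]$ satisfies $\bar a'(y)=\Cov(a(X_0),X|Y=y)$. Likewise, $g'(y)=\Var(X|Y=y)$.

\emph{Step 1: $g'\le D$.} In \eqref{eq:pert}, keep $X$ and take $\tilde V=\theta(Y)X+\tilde Z$ with an independent $\tilde Z\sim\cN(0,1)$. Given $Y=y$, the information term is at most $\theta^2g'/2$, and linear estimation achieves the error $g'/(1+\theta^2g')$. Hence
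\[
\E\Big[\theta^2g'\Big(D-\frac{g'}{1+\theta^2g'}\Big)\Big]\ge0.
\]
Choose $\theta^2=(g'-D)/(2Dg')$ where $g'>D$, and $\theta=0$ elsewhere. The integrand is then negative wherever $g'>D$. By continuity, $0\le g'\le D$ everywhere.

\emph{Step 2: first-order conditions.} Let $c(x)=\E(x-g(x+Z))^2$. By \eqref{eq:pert}, $f$ is a best response to $g$. So for almost every $x_0$, the value $f(x_0)$ attains
\[
C(x_0)=\min_x\big\{k^2(x-x_0)^2+c(x)\big\}.
\]
Since $k^2(f(x_0)-x_0)^2\le C(x_0)\le k^2x_0^2+c(0)$, the function $f$ has at most linear growth. Together with Step 1, this shows that $X$, $\bar a(Y)$ and $\bar a'(Y)$ have moments of all orders.

The function $C(x_0)-k^2x_0^2$ is concave. Hence $C$ is locally Lipschitz, and
\begin{equation}\label{eq:env}
C'(x_0)=2k^2(x_0-f(x_0))\quad\text{almost everywhere.}
\end{equation}
Stationarity in $x$ gives $k^2(X_0-X)=\E[(X-g)\psi'\,|\,X_0]$. Multiplying by $a(X_0)$ and taking expectations,
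\begin{equation}\label{eq:stat}
k^2\,\E[a(X_0)(X_0-X)]=\E[\bar a'\psi'].
\end{equation}
The choice $a=1$ shows that $\E X=0$.

\emph{Step 3: $D\le k^2$.} The idea is to signal only when the source is large, as in opportunistic coding with causal state information \cite{bz}. We first claim that, along some sequence $y\to\infty$,
\begin{equation}\label{eq:light}
-\log q(y)\ge\frac{y^2}{2(Q+1)}-O(y).
\end{equation}
This is clear if $X$ is bounded above. Otherwise $g(y)\to\infty$ as $y\to\infty$. Since $C\ge0$, \eqref{eq:env} shows that $f(x_0)\le x_0+1$ for arbitrarily large $x_0$. For such an $x_0$, choose $y$ with $g(y)=x_0+2+\sqrt{2D}$. Then $y\to\infty$, and $x_0=O(y)$ by Step 1.

By Chebyshev's inequality, the event $|X-g(y)|\le\sqrt{2D}$ has probability at least $1/2$ given $Y=y$. On this event $X>f(x_0)$, so $X_0>x_0$. Therefore
\[
q(y)\le2\,\mathbb P(X_0>x_0)\sup_{|x-g(y)|\le\sqrt{2D}}\phi(y-x).
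\]
This gives $-\log q(y)\ge x_0^2/(2Q)+(y-x_0)^2/2-O(y)$, and minimizing over $x_0$ proves \eqref{eq:light}.

Since $(-\log q)''\ge1-D$, we have $\KL(\cN(y,1)\|q)\ge-\log q(y)-O(1)$. Apply \eqref{eq:tail} with $t=Qy/(Q+1)$, and use $C\ge0$ together with
\[
\frac{y^2}{2(Q+1)}-\frac{t^2}{2Q}=\frac{(y-t)^2}2.
\]
We obtain $D(y-t)^2\le k^2(y-t)^2+O(y)$. Hence $D\le k^2$.

\emph{Step 4: a second-order condition.} Put $\alpha=\E[XX_0]/Q$ and $A(y)=\E[X_0|Y=y]/Q$. As $\Sf(P)>0$, the nondecreasing function $f$ is not constant, so $\alpha>0$. Consider the scalar scheme
\[
\tilde X=f(X_0+\varepsilon)-\alpha\varepsilon,\qquad\tilde U=(g+\varepsilon A')(\tilde Y+\alpha\varepsilon)-\alpha\varepsilon .
\]
With $\Lambda=\exp\big(\varepsilon X_0/Q-\varepsilon^2/(2Q)\big)$, a Gaussian change of measure gives
\[
k^2\tilde P+\tilde S=\E\Big[\Lambda\Big(k^2\big(X-X_0+(1-\alpha)\varepsilon\big)^2+\big(X-g-\varepsilon A'\big)^2\Big)\Big].
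\]
Expand in $\varepsilon$, using Gaussian integration by parts and \eqref{eq:env}. The coefficient of $\varepsilon$ vanishes, because $\E X=0$ and $\E[(X-g)A']=0$. The coefficient of $\varepsilon^2$ is the sum of three terms:
\begin{align*}
\frac{\E[C(X_0)(X_0^2-Q)]}{2Q^2}=\frac{\E[X_0C'(X_0)]}{2Q}&=k^2(1-\alpha),\\
\frac2Q\,\E\big[X_0\big(k^2(1-\alpha)(X-X_0)-(X-g)A'\big)\big]&=-2k^2(1-\alpha)^2-2\|A'\|^2,\\
\E\big[k^2(1-\alpha)^2+(A')^2\big]&=k^2(1-\alpha)^2+\|A'\|^2 .
\end{align*}
Their sum is $k^2\alpha(1-\alpha)-\|A'\|^2$.

For a smooth compactly supported function $J$, we have
\[
\E J(\tilde Y)=\E[\Lambda J(Y-\alpha\varepsilon)]=\E J+\varepsilon\E[J(A-\alpha\psi)]+O(\varepsilon^2).
\]
The Donsker--Varadhan bound $\KL(\tilde q\|q)\ge\varepsilon\E J(\tilde Y)-\log\E e^{\varepsilon J(Y)}$, optimized over $J$, gives
\[
\liminf_{\varepsilon\to0}\varepsilon^{-2}\KL(\tilde q\|q)\ge\tfrac12\|A-\alpha\psi\|^2.
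\]
Combining these expansions with \eqref{eq:pert}, and using \eqref{eq:stat} for $a(x_0)=x_0/Q$, we get
\[
\|A'\|^2+D\|A-\alpha\psi\|^2\le k^2\alpha(1-\alpha)=\alpha\,\E[A'\psi'].
\]
In terms of $\zeta=A/\alpha-\psi$, this reads
\begin{equation}\label{eq:zeta}
\|\zeta'\|^2+D\|\zeta\|^2\le-\E[\zeta'\psi'].
\end{equation}

\emph{Step 5: the nonlinear part vanishes.} Let $\xi=X-\alpha X_0$, $\tau=\E\xi^2$ and $r(y)=\E[\xi|Y=y]$. By the Cauchy--Schwarz inequality and Step 1, $r'(y)^2\le D\,\Var(\xi|Y=y)$. By Step 3 and \eqref{eq:stat},
\begin{equation}\label{eq:r}
\|r'\|^2+D\|r\|^2\le D\tau\le k^2\tau=-\E[r'\psi'].
\end{equation}
Put $\kappa=1/(1+\alpha^2Q)\in(0,1)$ and $G(y)=\kappa y-\psi(y)$. From $y=\psi+g$ and $g=\alpha^2Q(\zeta+\psi)+r$, we obtain
\[
G=(1-\kappa)\zeta+\kappa r .
\]
The identities $\E\psi'=\E\psi^2$, $\E[Y\psi]=1$ and $\E Y^2=1/\kappa+\tau$ give $\|G\|^2=\kappa^2\tau-\E G'$. Since $\psi'=\kappa-G'$,
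\[
-\E[G'\psi']=\|G'\|^2+\kappa\|G\|^2-\kappa^3\tau .
\]
Add \eqref{eq:zeta} and \eqref{eq:r} with weights $1-\kappa$ and $\kappa$, and use $\|G'\|^2\le(1-\kappa)\|\zeta'\|^2+\kappa\|r'\|^2$. This yields
\begin{equation}\label{eq:key}
D\big[(1-\kappa)\|\zeta\|^2+\kappa\|r\|^2\big]+\kappa^3\tau\le\kappa\|G\|^2 .
\end{equation}

Suppose that $\tau>0$. The bracket in \eqref{eq:key} is at least $\|G\|^2$, so $D<\kappa<1$. Then $(-\log q)''\ge1-D>0$. The Brascamp--Lieb inequality \cite{bl} gives $(1-D)\Var J(Y)\le\|J'\|^2$ for every smooth square-integrable $J$.

For $J=r$, which has mean zero, this and \eqref{eq:r} give $\|r\|^2\le D\tau$. For $J(y)=y$, it gives $(1-D)(1/\kappa+\tau)\le1$, hence $1-\kappa<D$. By the triangle and Cauchy--Schwarz inequalities,
\[
\kappa\|G\|^2\le\kappa\big((1-\kappa)\|\zeta\|+\kappa\sqrt{D\tau}\big)^2\le\Big(\frac{\kappa(1-\kappa)}D+D\Big)\big(D(1-\kappa)\|\zeta\|^2+\kappa^3\tau\big).
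\]
The first factor on the right is less than $1$, because $1-\kappa<D<\kappa$. This contradicts \eqref{eq:key}.

Therefore $\tau=0$ and $X=\alpha X_0$. A linear scalar scheme of power at most $P$ has estimation cost at least $S_\ell(P)$, so $\Sf(P)=S_\ell(P)$.\hfill\qedsymbol

\end{document}
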